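\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Hy{\mathbb H}
\newcommand\G{\mathcal G}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\co{\operatorname{Coinv}}
\newcommand\inv{\operatorname{Inv}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Sch{\operatorname{Sch}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Hyperbolic tilings and non-unimodular Lie groups]{$C^*$-algebras of hyperbolic tilings and of non-unimodular Lie group actions}
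\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the reduced crossed product of a minimal, topologically free action of a non-unimodular Lie group on a compact metrizable space is simple, stable and purely infinite. We assume neither amenability nor any bound on the dimension of the space. In particular, the $C^*$-algebra of a repetitive hyperbolic tiling of finite affine type is determined up to isomorphism by the $K$-theory of its hull. We also answer the question of Oyono-Oyono and Petite on the odd gap-labelling, and we compute the range of their $3$-cyclic cocycle for every action of the affine group on a compact metrizable space.
\end{abstract}
\maketitle

\begin{flushleft}
{\bf Keywords:} {\it Hyperbolic tilings, non-unimodular groups, purely infinite $C^*$-algebras, dynamical comparison, cyclic cohomology}

{\bf Subject Classification:} {\it Operator algebras, Noncommutative geometry, Dynamical systems}
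\end{flushleft}

\section{Introduction}

A tiling of a Lie group $G$ gives rise to a compact $G$-space $X$, its hull, and to the crossed product $C(X)\rtimes_r G$. One would like to identify this $C^*$-algebra, and to compute the numbers that invariant measures attach to its $K$-theory. When $G=\R^n$, these measures define traces, whose values on $K_0$ are the subject of the gap-labelling \cite{BBG}. The algebra itself is classifiable for repetitive aperiodic tilings of finite local complexity, and Enstad, Favre and Raum have extended this to connected Lie groups of polynomial growth \cite{EFR}. All these groups are unimodular.

The affine group, which acts simply transitively on the hyperbolic plane, is not. Oyono-Oyono and Petite \cite{OP} studied the tilings obtained by colouring Penrose's hyperbolic tiling with a sequence $w$. Using a double suspension structure particular to these hulls, they described the algebra up to Morita equivalence and computed its $K$-theory. As there is no trace, they associated to an invariant probability $\eta$ a $3$-cyclic cocycle on a Fr\'echet subalgebra. They asked whether its range on $K_1$ is the gap-labelling group of the subshift generated by $w$, or whether it contains new invariants.

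In this paper we determine the algebra up to isomorphism, and we show that its structure comes from the failure of unimodularity alone. Our main result, Theorem \ref{thm-main}, is the following.

\smallskip
{\it If a non-unimodular Lie group $G$ acts minimally on a compact metrizable space $X$, and if some point has trivial stabilizer, then $C(X)\rtimes_r G$ is simple, stable and purely infinite.}
\smallskip

\noindent The group need not be connected, neither the group nor the action need be amenable, and $X$ may have infinite dimension. Among amenable Lie groups the conclusion characterizes the non-unimodular ones. The Kirchberg--Phillips theorem then identifies the algebra of every repetitive tiling of finite affine type of a real hyperbolic space, aperiodic or not (Theorem \ref{thm-tilings}).

The closest earlier results are due to Elek and Tim\'ar \cite{ET} and to Liu, Ma and Wu \cite{LMW}, following work of Glasner and Liu \cite{GL}. They show that minimal amenable groupoids over a Cantor set without invariant measure are purely infinite. This gives the case of our theorem in which the action is amenable and has a totally disconnected transversal, a case which includes tilings of finite type. Our proof does not use these results and needs neither hypothesis, so it also applies to hulls of infinite local complexity. For spaces of arbitrary dimension, results of this kind were known for certain discrete groups: pure infiniteness for strong boundary actions \cite{LS} and for amenable actions of groups with paradoxical towers \cite{GGKN}, and dynamical comparison for groups of polynomial growth \cite{Na}.

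From Naryshkin's paper \cite{Na} we take a greedy matching procedure, which tries the elements of a finite subset of the group one after the other. In a Lie group one must use small cells instead of elements, and the procedure is discontinuous on their boundaries. The new step is to choose the boundaries so that they meet each finitely generated subgroup in few points, and to deduce that few points of an orbit are seriously affected by them. This is inspired by general position arguments in topological dynamics \cite{Li}, applied here in the group instead of the space, and by the bound of Alon, Buci\'c and Sauermann for unit distances in generic norms \cite{ABS}.

Our second result, Theorem \ref{thm-gap}, holds for every compact metrizable space with an action of the affine group. It says that the range of the $3$-cyclic cocycle is that of Schwartzman's asymptotic cycle for the flow of dilations. For the coloured Penrose tilings this is the group proposed in \cite{OP}, so no new invariant appears (Corollary \ref{cor-gap}).

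Section 2 contains background on hulls and transversals. The cells are constructed in Section 3 and used in Section 4 to compare subsets of a transversal. Sections 5 and 6 give the consequences for $C^*$-algebras. Section 7, which is independent of Sections 3 to 5, deals with the gap-labelling.

\section{Background on hulls and transversals}

Lie groups are second countable, and $G^\circ$ is the identity component of $G$.

\subsection{Hyperbolic tilings}\label{subsec-tilings}

For $n\geq 2$, let $G_n$ be the group of maps $z\mapsto az+b$, with $a>0$ and $b\in\R^{n-1}$. It is solvable and non-unimodular, and it acts simply transitively on the upper half-space $\Hy_n$. A face-to-face tiling of $\Hy_n$ by compact convex polytopes, possibly coloured, has {\em finite affine type} if its tiles fall into finitely many $G_n$-classes. Its hull is a compact metrizable $G_n$-space with discrete stabilizers, which is minimal if and only if the tiling is repetitive (see \cite[Section 3]{OP} for these notions).

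Let $w$ be a two-sided sequence on a finite alphabet, $(Z_w,\sigma)$ the subshift it generates, and $X_w$ the hull of the Penrose tiling of $\Hy_2$ coloured by $w$. We recall some results of \cite[Sections 4, 8 and 9]{OP}. The hull is minimal if and only if $Z_w$ is, and
\begin{equation}\label{eq-OP}
K^0(X_w)\cong \inv C(Z_w,\Z)\oplus\co C(Z_w,\Z[1/2]),\quad K^1(X_w)\cong\co C(Z_w,\Z).
\end{equation}
Here $\Z$ acts by $f\mapsto f\circ\sigma^{-1}$ on $C(Z_w,\Z)$ and by $f\mapsto 2f\circ\sigma^{-1}$ on $C(Z_w,\Z[1/2])$. Let $G_2$ act on the suspension $\Sigma_w$ of $Z_w$, translations acting trivially and $z\mapsto 2^tz$ by the suspension flow. There is an equivariant surjection $\pi:X_w\to\Sigma_w$, and $\pi^*:K^1(\Sigma_w)\to K^1(X_w)$ is onto. If $\eta$ is an invariant probability on $X_w$, then $\pi_*\eta$ is the suspension of a shift-invariant probability $\hat\eta$ on $Z_w$.

The next lemma will allow us to dispense with aperiodicity.

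\begin{lemma}\label{lem-free}
Let $G_n$ act minimally on a compact metrizable space $X$.
\begin{enumerate}
\item If the stabilizers are discrete, then one of them is trivial.
\item If $n=2$ and the translations do not act trivially, then the stabilizers are discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a compact set $C\subset G_n\setminus\{e\}$, the set $X_C$ of points fixed by some element of $C$ is closed. If no stabilizer is trivial, some $X_C$ has non-empty interior by Baire's theorem. Finitely many translates of it cover $X$, so after enlarging $C$ we have $X_C=X$. Thus every conjugate of a stabilizer $\Gamma$ meets $C$.

If $\Gamma$ consists of translations, this fails after conjugation by a large dilation. Otherwise $\Gamma$ contains a homothety of ratio different from $1$, with centre $p\in\R^{n-1}$. Being discrete, $\Gamma$ then contains no non-trivial translation, and is therefore abelian. Its non-trivial elements thus have the form $z\mapsto az+(1-a)p$, with $|1-a|$ bounded below. Conjugating by a large translation again gives a contradiction.

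(2) Suppose that $x$ is fixed by $\exp(\R\xi)$, with $\xi\neq0$. When the translation $h$ tends to infinity, the line $\Ad(h)\R\xi$ tends to the Lie algebra of the translation group. A limit point of $hx$ is therefore fixed by all translations. The set of such points is closed and invariant, hence equal to $X$.
\end{proof}

\subsection{The groupoid of a transversal}\label{subsec-groupoid}

Let $G$ be a Lie group of dimension $d\geq1$ acting minimally on a compact metrizable space $X$, and let $x_0$ be a point with trivial stabilizer. We recall the standard construction of a transversal.

\begin{lemma}\label{lem-slice}
There are a locally compact subset $T$ of $X$ containing $x_0$ and an open neighbourhood $U_0$ of $e$ such that the action map $G\times T\to X$ is open and $uT\cap T=\emptyset$ for $u\in U_0\setminus\{e\}$.
\end{lemma}

\begin{proof}
The smooth vectors of $C(X)$ form a dense invariant subspace. Suppose that the derivative of each of them along $\xi\in\mathfrak g$ vanishes at $x_0$. By invariance they are all constant on $\exp(\R\xi)x_0$, so that $\xi=0$. Hence there is $f:X\to\R^d$, whose coordinates are smooth vectors, such that $f(x_0)=0$ and $g\mapsto f(gx_0)$ is a local diffeomorphism at $e$.

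By the implicit function theorem with a continuous parameter, there are open neighbourhoods $U_0$ of $e$ and $W$ of $x_0$ such that, for $x\in W$, the equation $f(gx)=0$ has a unique solution $g(x)\in U_0$, which is continuous in $x$. Put $T=W\cap f^{-1}(0)$. Uniqueness gives the second assertion. If $x\in X$ is close to $y\in T$, then $g(x)$ is close to $e$ and $g(x)x$ is a point of $T$ close to $y$. This gives the first assertion.
\end{proof}

By minimality $GT=X$. Consider the locally compact Hausdorff groupoid
$$\G=\{(\gamma,x)\in G\times T:\ \gamma x\in T\},\qquad s(\gamma,x)=x,\quad r(\gamma,x)=\gamma x .$$
We call $C\subset G$ {\em small} if $CC^{-1}\cup C^{-1}C\subset U_0$. By Lemma \ref{lem-slice}, the maps $r$ and $s$ are open, and for $C$ small and open the set
$$\G(C)=\{(\gamma,x)\in\G:\ \gamma\in C\}$$
is an open {\em bisection}, that is, $r$ and $s$ are injective on it. So $\G$ is \'etale. It is minimal, and the points with trivial isotropy are dense in $T$. The space $G\times T$ is an equivalence between $X\rtimes G$ and $\G$. Hence $C(X)\rtimes_rG$ and $C^*_r(\G)$ are Morita equivalent \cite{SW}.

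We fix a compact symmetric neighbourhood $U\subset G^\circ$ of $e$ with $U^2\subset U_0$, and record four facts.
\begin{itemize}
\item[(T1)] For $x\in X$, the sets $U\gamma$ with $\gamma x\in T$ are pairwise disjoint.
\item[(T2)] For each non-empty open $O\subset T$, there is a relatively compact open $B\subset G$ such that $Bx\cap O\neq\emptyset$ for all $x\in X$.
\item[(T3)] If $G$ is not compact, then $T$ has no isolated point.
\item[(T4)] If $\cF\subset\G$ is compact, then $y\mapsto|\cF\cap r^{-1}(y)|$ is upper semicontinuous. If this function is at most $m$, then $r$ is at most $m$-to-one on a neighbourhood of $\cF$.
\end{itemize}
Fact (T1) follows from Lemma \ref{lem-slice}, and (T2) holds because finitely many translates of the interior of $UO$ cover $X$. An isolated point of $T$ would have an open orbit, so $X=Gx_0$ would be homeomorphic to $G$; this proves (T3). Finally, since $r$ is locally injective, a limit of tuples of distinct arrows with a common range is again such a tuple. Both parts of (T4) follow by compactness.

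\section{Cells in general position}

We keep the notation of Section \ref{subsec-groupoid}. We say that $Z\subset G$ is {\em thin} if, for each $\ell\geq0$, every subgroup generated by $\ell$ elements meets $Z$ in at most $d\ell$ points. Subgroups are generated algebraically: no closure is taken.

\subsection{Construction of the cells}

\begin{lemma}\label{lem-cells}
Let $D_0\subset D\subset G$, with $D_0$ compact and $D$ open. There are a compact thin set $Z\subset D$ and pairwise disjoint, small, relatively compact open sets $C_1,\dots,C_p\subset D$ such that
$$D_0\subset Z\cup C_1\cup\dots\cup C_p\quad\text{and}\quad\overline{C_j}\subset C_j\cup Z\ \text{ for all }j.$$
\end{lemma}

\begin{proof}
Choose continuous functions $f^0_1,\dots,f^0_p:G\to[-1,1]$ such that $\max_jf_j^0=1$ on $D_0$, and such that each $f^0_j$ equals $-1$ outside a small compact subset of $D$. For $f\in C_b(G,\R^p)$ with $\max_j\|f_j-f_j^0\|_\infty<1$, put
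$$Z=\bigcup_jf_j^{-1}(0),\qquad C_j=\{f_j>0\}\cap\bigcap_{i<j}\{f_i<0\}.$$
These sets have all the required properties except perhaps thinness. We show that $Z$ is thin for generic $f$.

Fix $\ell\geq0$, group words $w_0,\dots,w_{d\ell}$ in $\ell$ letters, indices $j_0,\dots,j_{d\ell}$, and a compact set $P\subset G^\ell$ whose images $w_i(P)$ are pairwise disjoint. Let $\mathcal O$ be the set of $f$ for which
$$\Psi_f:G^\ell\to\R^{d\ell+1},\qquad \Psi_f=(f_{j_i}\circ w_i)_{0\leq i\leq d\ell},$$
has no zero on $P$. This set is open. To see that it is dense, start with a smooth $f$. Since $\dim G^\ell=d\ell$, there are arbitrarily small vectors $(\varepsilon_i)$ outside the image of $\Psi_f$. Let $\chi_i:G\to[0,1]$ be continuous, equal to $1$ on $w_i(P)$ and to $0$ on the other images. Replacing each $f_j$ by $f_j-\sum_{i:\,j_i=j}\varepsilon_i\chi_i$ gives an element of $\mathcal O$.

For given words, the open subset of $G^\ell$ on which they take pairwise distinct values is a countable union of such sets $P$. By Baire's theorem we can choose $f$ in all of the countably many sets $\mathcal O$ obtained in this way. Then no $d\ell+1$ distinct elements of $Z$ are words in the same $\ell$ elements of $G$.
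\end{proof}

\subsection{Incidences with a thin set}

\begin{lemma}\label{lem-incidence}
Let $Z$ be thin, let $q\geq1$ be an integer, and let $S\subset G$ have at most $k$ elements, where $k\geq2$. Let $Y\subset G$ be a finite set such that, for each $\gamma\in Y$, at least $d(q+1)$ elements $\sigma\in S$ satisfy $\gamma\sigma^{-1}\in Z$. Then
$$|Y|\leq k^{1+1/q}\log_2k .$$
\end{lemma}

\begin{proof}
Call $(\gamma,\sigma)\in Y\times S$ an {\em incidence} if $\gamma\sigma^{-1}\in Z$. Enumerate $Z\cap YS^{-1}$ as $z_1,z_2,\dots$, in such a way that the number $n_i$ of incidences with $\gamma\sigma^{-1}=z_i$ is non-increasing in $i$. Put $n_i=0$ beyond the end of the list. Let $\Gamma_i=\langle z_1,\dots,z_i\rangle$ and $\Gamma_0=\{e\}$. Call the index $i$, and the corresponding incidences, {\em new} if $z_i\notin\Gamma_{i-1}$.

If $\ell_i$ is the number of new indices up to $i$, then $\Gamma_i$ is generated by $\ell_i$ elements, so $i\leq d\ell_i$ by thinness. The number $I$ of new incidences therefore satisfies
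\begin{equation}\label{eq-lower}
I=\sum_i\ell_i(n_i-n_{i+1})\geq\frac1d\sum_i i\,(n_i-n_{i+1})=\frac1d\sum_in_i\geq(q+1)|Y| .
\end{equation}

For $g\in G$ put $\nu_i(g)=|S\cap\Gamma_ig|$. This is non-decreasing in $i$ and at most $k$. If $(\gamma,\sigma)$ is a new incidence of index $i$, the cosets $\Gamma_{i-1}\gamma$ and $\Gamma_{i-1}\sigma$ are distinct and lie in $\Gamma_i\gamma=\Gamma_i\sigma$. Hence
$$\nu_i(\gamma)=\nu_i(\sigma)\geq\nu_{i-1}(\gamma)+\nu_{i-1}(\sigma).$$
Two incidences with the same $\gamma$, or with the same $\sigma$, have different indices. Put $t=k^{1/q}$ and divide the new incidences into two kinds.

If $\nu_{i-1}(\sigma)>t\,\nu_{i-1}(\gamma)$, then $\nu_i(\gamma)\geq1$ and $\nu_i(\gamma)>t\,\nu_{i-1}(\gamma)$. Since $t^q=k$, a given $\gamma$ occurs in at most $q$ incidences of this kind.

Otherwise $\nu_i(\sigma)\geq(1+1/t)\nu_{i-1}(\sigma)$. Since $\nu_0(\sigma)=1$ and $(1+1/t)^t\geq2$, a given $\sigma$ occurs in at most $t\log_2k$ incidences of this kind.

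Thus $I\leq q|Y|+kt\log_2k$, and we conclude by \eqref{eq-lower}.
\end{proof}

\section{The dynamics of a non-unimodular group on a transversal}

In this section $G$ is moreover non-unimodular. If $\mu$ is a right Haar measure, then $\mu(\gamma E)=\Delta(\gamma)\mu(E)$, where $\Delta=|\det\Ad|$. Let $\mathfrak n$ be the largest nilpotent ideal of $\mathfrak g$. The corresponding connected subgroup $N$ is closed and normal in $G$.

\subsection{Expansion along the nilradical}

\begin{lemma}\label{lem-g}
There is $g\in G$ such that $\Delta(g)>1$ and $gug^{-1}\in uN$ for all $u\in G^\circ$.
\end{lemma}

\begin{proof}
Let $\mathfrak r$ be the radical of $\mathfrak g$ and $\mathfrak s$ a Levi subalgebra. Every derivation of $\mathfrak g$ maps $\mathfrak r$ into $\mathfrak n$ \cite[Chapter III]{Ja}. So $\mathfrak g/\mathfrak n$ is the direct sum of its centre $\mathfrak r/\mathfrak n$ and its derived algebra, which is the image of $\mathfrak s$. The group $\Aut(\mathfrak g)^\circ$ acts trivially on the first summand and by inner automorphisms on the second.

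Choose $g$ with $\Delta(g)>1$. The real algebraic group $\Aut(\mathfrak g)$ has finitely many components, so after taking a power we may assume that $\Ad g\in\Aut(\mathfrak g)^\circ$. Multiplying $g$ by suitable exponentials of elements of $\mathfrak s$, we make $\Ad g$ trivial on $\mathfrak g/\mathfrak n$. This does not change $\Delta(g)$, because $\mathfrak s=[\mathfrak s,\mathfrak s]$. Conjugation by $g$ is now trivial on the connected group $G^\circ/N$.
\end{proof}

In the next lemma it is essential that $q$ does not depend on $B$.

\begin{lemma}\label{lem-window}
There is an integer $q\geq1$ with the following property. For every non-empty relatively compact open $B\subset G$, there are a relatively compact open set $D\subset G$, a finite set $H\subset G$ and a number $k\geq2$ such that
\begin{enumerate}
\item the sets $\overline Bh$, for $h\in H$, are pairwise disjoint and contained in $D$;
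\item $\mu(UD^{-1}D)\leq k\,\mu(U)$;
\item $|H|>k+k^{1+1/q}\log_2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a compact symmetric neighbourhood of $e$ in $N$. Every compact subset of $N$ lies in a power of $V$. The group $N$ is unimodular, and by Guivarc'h's theorem \cite{Gu} there is $Q$ such that the Haar measure of $V^L$ in $N$ lies between two positive multiples of $L^Q$, for all $L\geq1$.

Take $g$ as in Lemma \ref{lem-g} and put $\lambda=\Delta(g)$. Choose an integer $c\geq2$ with $gVg^{-1}\subset V^c$ and $gUg^{-1}\subset UV^c$, and then $q$ with $c^{Q/q}<\lambda$. By induction on $n$,
$$g^nUg^{-n}\subset UV^{c+\dots+c^n}\subset UV^L,\qquad\text{where }L=c^{n+1}.$$

Now let $B$ be given. The constants $c_1,c_2,c_3$ below depend on $B$ but not on $n$. Choose a symmetric relatively compact open set $B_1\supset\overline B\cup U$ and put $D=B_1V^Lg^n$. The conjugates of $V$ by elements of $B_1^2$ lie in a fixed power of $V$. Hence
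$$UD^{-1}D\subset g^{-n}\,UV^{2L}B_1^2V^L\,g^n\subset g^{-n}\,B_1^3V^{c_1L}\,g^n .$$
A maximal disjoint family of sets $Vh$, with $h\in V^{c_1L}$, has $O(L^Q)$ members, and the corresponding sets $V^2h$ cover $V^{c_1L}$. As $\mu$ is right invariant, (2) holds with $k=c_2\lambda^{-n}L^Q$. Condition (2) forces $k\geq1$, and we double $c_2$ to have $k\geq2$.

Let $H_0\subset V^L$ be maximal such that the sets $\overline Bh$, for $h\in H_0$, are disjoint. It is finite, and $V^L\subset(\overline B^{-1}\overline B\cap N)H_0$, so $|H_0|\geq c_3L^Q$ with $c_3>0$. The set $H=H_0g^n$ satisfies (1). Finally
$$\frac{k+k^{1+1/q}\log_2k}{|H|}=O\big(n\,\lambda^{-n}c^{nQ/q}\big),$$
which tends to $0$. So (3) holds for $n$ large.
\end{proof}

\subsection{Comparison}

We fix $q$ as in Lemma \ref{lem-window} and put $m=d(q+1)+1$.

\begin{proposition}\label{prop-mult}
Let $K\subset T$ be compact and let $O\subset T$ be open and non-empty. There is an open set $\cV\subset\G$ such that $K\subset s(\cV)$, $r(\cV)\subset O$, and $r$ is at most $m$-to-one on $\cV$.
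\end{proposition}

\begin{proof}
Take $B$ as in (T2), and $D$, $H$, $k$ as in Lemma \ref{lem-window}. Apply Lemma \ref{lem-cells} to $D_0=\overline BH$, to get $Z$ and $C_1,\dots,C_p$. For $x\in K$ put
$$S_x=\{\sigma\in D^{-1}D:\ \sigma x\in T\},\qquad Y_x=\{\gamma\in BH:\ \gamma x\in O\}.$$
By (T1) these sets are finite and $|S_x|\leq k$. Each $Bh$ meets $Y_x$, so $|Y_x|\geq|H|$.

\smallskip
{\em Step 1: discarding the points reached by many boundary arrows.} The set
$$O_1=\big\{y\in O:\ |\{z\in Z:z^{-1}y\in K\}|<d(q+1)\big\}$$
is open, by (T4) applied over compact neighbourhoods in $T$. Let $x\in K$ and $\gamma\in Y_x$. If $z\in Z$ and $z^{-1}\gamma x\in K$, then $\sigma=z^{-1}\gamma$ belongs to $S_x$ and $\gamma\sigma^{-1}=z$. By Lemma \ref{lem-incidence}, at most $k^{1+1/q}\log_2k$ elements $\gamma\in Y_x$ satisfy $\gamma x\notin O_1$. So more than $k$ of them satisfy $\gamma x\in O_1$.

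Since $BH$ is open and $\G$ is \'etale, these arrows extend continuously to a neighbourhood of $x$. By compactness of $K$ there is thus a compact set $E\subset O_1$ such that
\begin{equation}\label{eq-many}
Y'_x=\{\gamma\in BH:\ \gamma x\in E\}\ \text{ has more than $k$ elements, for all }x\in K.
\end{equation}
Choose $b\in C_c(O_1,[0,1])$ equal to $1$ on $E$.

\smallskip
{\em Step 2: using the remaining boundary arrows.} The set
$$\cF=\{(z,x):\ z\in Z,\ x\in K,\ zx\in\supp b\}$$
is compact, and $r$ is at most $(m-2)$-to-one on it by the definition of $O_1$. By (T4) the same holds on an open neighbourhood $\cV_0$ of $\cF$, which we take inside $r^{-1}(O)$. It remains to cover the compact set $K_1=K\setminus s(\cV_0)$. This set is disjoint from the compact set $Z^{-1}\supp b$. So we can choose $a\in C_c(T,[0,1])$, equal to $1$ on $K_1$, with
\begin{equation}\label{eq-clean}
(Z\cdot\supp a)\cap\supp b=\emptyset .
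\end{equation}

\smallskip
{\em Step 3: a greedy transport.} Put $a_0=a$ and $b_0=b$. For $j=1,\dots,p$ in turn, and for $\alpha$ in the bisection $\G(C_j)$, define
\begin{gather*}
t(\alpha)=\min\{a_{j-1}(s(\alpha)),\,b_{j-1}(r(\alpha))\},\\
a_j(s(\alpha))=a_{j-1}(s(\alpha))-t(\alpha),\qquad b_j(r(\alpha))=b_{j-1}(r(\alpha))-t(\alpha).
\end{gather*}
At all other points let $a_j=a_{j-1}$ and $b_j=b_{j-1}$, and extend $t$ by zero to $\G$. By \eqref{eq-clean}, the set of arrows of $\G(C_j)$ going from $\supp a$ to $\supp b$ does not change when $C_j$ is replaced by its closure. This set is therefore compact, and $t$ vanishes on the rest of $\G(C_j)$. By induction, $a_j$ and $b_j$ are continuous and non-negative. We view $t(\alpha)$ as a mass carried by $\alpha$. Each point sends a total mass at most $1$ and receives a total mass at most $1$.

We claim that every $x\in K_1$ sends mass exactly $1$. Otherwise $a_j(x)>0$ for all $j$. By \eqref{eq-clean} each $\gamma\in Y'_x$ lies in some $C_j$, and then $b_j(\gamma x)=0$. So $\gamma x$ receives mass $1$. An arrow carrying mass to $\gamma x$ has the form $(\gamma\sigma^{-1},\sigma x)$ for a unique $\sigma\in S_x$. For fixed $\sigma$, these arrows are distinct and have the same source. Hence
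$$|Y'_x|=\sum_{\sigma\in S_x}\sum_{\gamma\in Y'_x}t(\gamma\sigma^{-1},\sigma x)\leq|S_x|\leq k,$$
contrary to \eqref{eq-many}.

\smallskip
{\em Step 4: selecting arrows.} Put $\varepsilon=1/(2p)$ and consider the open sets
$$\cV_1=\{\alpha:\ t(\alpha)>1/2\},\qquad\cV_2=\bigcup_j\{\alpha\in\G(C_j):\ b_j(r(\alpha))<\varepsilon<b_{j-1}(r(\alpha))\}.$$
Their ranges lie in $O$. The map $r$ is injective on $\cV_1$, because a point receives mass at most $1$. It is injective on $\cV_2$, because $b_j$ is non-increasing in $j$.

Let $x\in K_1\setminus s(\cV_1)$. The last arrow carrying mass from $x$ carries at most $1/2$, so an earlier one, $\alpha\in\G(C_j)$, carries more than $\varepsilon$. As $\alpha$ is not the last, $a_j(x)>0$. Thus $b_j(r(\alpha))=0$ and $b_{j-1}(r(\alpha))=t(\alpha)>\varepsilon$, so that $\alpha\in\cV_2$. The set $\cV=\cV_0\cup\cV_1\cup\cV_2$ has the required properties.
\end{proof}

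Since $m$ does not depend on $O$, minimality allows us to remove the multiplicity, as in \cite[Lemma 2.3]{Na}.

\begin{theorem}\label{thm-comparison}
Let $K\subset T$ be compact and let $O\subset T$ be open and non-empty. There are finitely many open bisections of $\G$ whose sources cover $K$ and whose ranges are pairwise disjoint subsets of $O$.
\end{theorem}

\begin{proof}
Put $M=(d+1)m$. By (T3) and minimality, the orbit of $x_0$ meets $O$ in infinitely many points. So there are an open neighbourhood $O'$ of $x_0$ in $T$ and open bisections $\cW_{i,j}$, for $1\leq i,j\leq M$, with source $O'$ and with pairwise disjoint ranges in $O$.

Let $\cV$ be given by Proposition \ref{prop-mult} for $K$ and $O'$. The manifold $G$ has a cover by small open sets $C$ in which each point lies in at most $d+1$ sets. Among the bisections $\cV\cap\G(C)$ choose finitely many, $\cV^1,\dots,\cV^n$, whose sources cover $K$. Each point lies in at most $M$ of their ranges.

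Choose continuous functions $\varphi_l\geq0$ on $T$ with $\{\varphi_l>0\}=r(\cV^l)$. For $I\subset\{1,\dots,n\}$ with $1\leq|I|\leq M$, put
$$\Omega_I=\{y\in T:\ \varphi_l(y)>0\text{ for }l\in I,\ \text{ and }\varphi_l(y)>\varphi_{l'}(y)\text{ for }l\in I,\ l'\notin I\}.$$
These open sets are disjoint for distinct $I$ of the same cardinality. A point $y$ of $r(\cV^l)$ lies in $\Omega_I$ for $I=\{l':\varphi_{l'}(y)>0\}$, which contains $l$. The required bisections are therefore
$$\cW_{|I|,j}\cdot\big(\cV^l\cap r^{-1}(\Omega_I)\big),$$
where $1\leq j\leq|I|$ and $l$ is the $j$-th element of $I$.
\end{proof}

\section{The $C^*$-algebra of a minimal action}

We write $\precsim$ for Cuntz subequivalence of positive elements. Let $\G$ be a second countable Hausdorff \'etale groupoid which is minimal and has a dense set of units with trivial isotropy. Then $C^*_r(\G)$ is simple \cite{Re}. By \cite[Theorem 4.1]{BCS}, it is purely infinite as soon as $h\oplus h\precsim h$ in $C^*_r(\G)$ for every non-zero positive $C_0$-function $h$ on the unit space. We also recall that a separable, simple, purely infinite $C^*$-algebra is either unital or stable \cite{Zh}. If it is nuclear, it is called a {\em Kirchberg algebra}.

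\begin{theorem}\label{thm-main}
Let $G$ be a non-unimodular Lie group acting minimally on a compact metrizable space $X$, and assume that some point has trivial stabilizer. Then $C(X)\rtimes_rG$ is simple, stable and purely infinite.
\end{theorem}

\begin{proof}
The group $G$ is neither discrete nor compact, so the preceding sections apply. Let $h\in C_0(T)$ be positive and non-zero. By (T3) there are non-zero positive functions $h_1,h_2\in C_0(T)$ with $h_1h_2=0$ and $h_1+h_2\leq h$.

Fix $i\in\{1,2\}$ and $\varepsilon>0$. Apply Theorem \ref{thm-comparison} to $K=\{h\geq\varepsilon\}$ and $O=\{h_i>0\}$, to get bisections $\cW_l$. Choose non-negative $\chi_l\in C_c(s(\cW_l))$ with sum $1$ on $K$. Let $v_l\in C_c(\cW_l)$ be the function $\chi_l^{1/2}\circ s$, and put $v=\sum_lv_l$. The ranges are disjoint, so $v^*v=\sum_l\chi_l$. Moreover $v=fv$ for some $f\in C_c(O)$. Hence
$$(h-\varepsilon)_+\precsim v^*v\precsim vv^*\precsim h_i .$$
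As $\varepsilon$ is arbitrary, $h\precsim h_i$. Thus $h\oplus h\precsim h_1+h_2\precsim h$.

So $C^*_r(\G)$ is simple and purely infinite, and by Morita equivalence the same holds for $C(X)\rtimes_rG$. In the regular representation on $L^2(G)$ attached to a point of $X$, every element of the crossed product becomes compact when multiplied by a function in $C_c(G)$. The identity operator does not have this property, because $G$ is not discrete. Hence the algebra is not unital, and it is stable.
\end{proof}

\begin{corollary}\label{cor-amenable}
Let $G$ be an amenable Lie group acting minimally on a compact metrizable space $X$, with a point of trivial stabilizer. Then $C(X)\rtimes G$ is purely infinite if and only if $G$ is not unimodular. In that case it is a stable Kirchberg algebra satisfying the UCT.
\end{corollary}

\begin{proof}
The groupoid $X\rtimes G$ is amenable, so its $C^*$-algebra is nuclear and satisfies the UCT \cite{Tu}. If $G$ is not unimodular, apply Theorem \ref{thm-main}. If $G$ is unimodular, choose an invariant probability $\eta$ on $X$. Then $F\mapsto\int_XF(e)\,d\eta$ defines a non-zero, densely defined, lower semicontinuous trace, and a purely infinite algebra has none.
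\end{proof}

\begin{remark}
For free actions, Theorem \ref{thm-main} extends to second countable, almost connected, locally compact groups. Indeed, such a group has a compact normal subgroup $C$ with $G/C$ a Lie group, and $X\rtimes G$ is equivalent to $(X/C)\rtimes(G/C)$. Our method says nothing about non-unimodular totally disconnected groups.
\end{remark}

\section{The $C^*$-algebra of a hyperbolic tiling}

By the Kirchberg--Phillips theorem \cite{Ph2}, two stable Kirchberg algebras satisfying the UCT are isomorphic if and only if their $K_0$-groups and their $K_1$-groups are isomorphic. For a simply connected solvable Lie group $G$, the Thom--Connes isomorphism \cite{Co1} gives, naturally in $X$,
\begin{equation}\label{eq-Thom}
K_i(C(X)\rtimes G)\cong K^{i+\dim G}(X).
\end{equation}
Combining these results with Corollary \ref{cor-amenable} and Lemma \ref{lem-free}, we obtain the following.

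\begin{theorem}\label{thm-tilings}
In each of the cases below, $C(X)\rtimes G$ is the unique stable Kirchberg algebra satisfying the UCT whose $K$-groups are $K_i=K^{i+\dim G}(X)$.
\begin{enumerate}
\item $G=G_n$, and $X$ is the hull of a repetitive tiling of $\Hy_n$ of finite affine type, or any minimal compact metrizable $G_n$-space with discrete stabilizers.
\item $G=G_2$, and $X$ is any minimal compact metrizable $G_2$-space on which the translations do not act trivially.
\item $G$ is simply connected, solvable and non-unimodular, and $X$ is a minimal compact metrizable $G$-space with a point of trivial stabilizer.
\end{enumerate}
\end{theorem}

In particular, for minimal subshifts, the two groups in \eqref{eq-OP} form a complete isomorphism invariant of $C(X_w)\rtimes G_2$.

\begin{example}\label{ex-sturm}
Let $w$ be a Sturmian sequence of irrational slope $\alpha$. For a ring $R$, the module $C(Z_w,R)$ consists of the step functions on $\R/\Z$ with jumps in $\Z\alpha$. It is freely generated by $1$ and by the characteristic functions of the arcs $[j\alpha,(j+1)\alpha)$, for $j\in\Z$. So $C(Z_w,R)\cong R\oplus R[\sigma,\sigma^{-1}]$, and \eqref{eq-OP} gives
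$$K_0(C(X_w)\rtimes G_2)\cong\Z\oplus\Z[1/2],\qquad K_1(C(X_w)\rtimes G_2)\cong\Z^2 .$$
Thus all Sturmian colourings of Penrose's tiling have the same $C^*$-algebra.
\end{example}

\section{The cyclic cocycle and the odd gap-labelling}

In this section $G=G_2$, and $X$ is any compact metrizable $G$-space with an invariant probability $\eta$. The action need not be minimal or free. We write $n_s$ for $z\mapsto z+s$ and $a_t$ for $z\mapsto2^tz$.

\subsection{Review of the smooth crossed product}\label{subsec-review}

We recall the construction of \cite[Section 10]{OP}, which applies to any such $X$. Let $\beta^0_sf=f\circ n_{-s}$ and $\beta^1_tf=f\circ a_{-t}$. These two flows have generators $\delta_0$ and $\delta_1$ on the Fr\'echet algebra $\cA(X)$ of smooth vectors of $C(X)$. The function $\omega(n_sa_t)=|s|+2^{|t|}$ is submultiplicative on $G$. The smooth crossed product
$$\cB(X)=\cA(X)\rtimes_{\beta^0}\R\rtimes^\rho_{\beta^1}\R$$
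consists of the smooth functions $F:\R^2\to\cA(X)$ all of whose iterated derivatives under $\partial_s,\partial_t,\delta_0,\delta_1$ are uniformly $O(\omega^{-k})$ for every $k$. It is a dense subalgebra of $C(X)\rtimes G$, where $F$ stands for $\iint F(s,t)u_{n_sa_t}\,ds\,dt$ and the $u_g$ are the canonical unitaries.

The formula $\tau_\eta(f_0,f_1)=\int f_0\,\delta_1f_1\,d\eta$ defines a $1$-cyclic cocycle on $\cA(X)$. The $3$-cyclic cocycle of \cite{OP} is
$$\phi_\eta=\#_{\beta^1}\#_{\beta^0}\tau_\eta ,$$
where $\#$ is the map of Elliott, Natsume and Nest \cite{ENN}. We need two features of its definition.
\begin{itemize}
\item[(E1)] We have $\phi_\eta(F_0,\dots,F_3)=\int_X\Theta(F_0,\dots,F_3)\,d\eta$, for a continuous multilinear map $\Theta:\cB(X)^4\to C(X)$ which is independent of $\eta$ and natural in $X$. Indeed, the formulas of \cite[Section 10.2]{OP} involve only products, the two flows and their generators, multiplication by $s$ and $t$, and evaluation or integration in these variables.
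\item[(E2)] Consider a cocycle $\psi(f_0,\dots,f_n)=\sum_{\varsigma}\operatorname{sgn}(\varsigma)\operatorname{tr}(f_0\,D_{\varsigma(1)}f_1\cdots D_{\varsigma(n)}f_n)$, where the $D_i$ are commuting derivations and $\operatorname{tr}$ is a trace with $\operatorname{tr}\circ D_i=0$. Assume that a flow $\beta$ preserves $\operatorname{tr}$ and commutes with the $D_i$. Then $\#_\beta\psi$ is, up to a non-zero numerical factor, the cocycle of the same form defined by the dual trace, the $D_i$, and multiplication by the variable of the flow (see \cite{ENN} and \cite[Section 1]{KS}).
\end{itemize}

\subsection{The $K$-theory of the smooth algebra}

For locally multiplicatively convex Fr\'echet algebras we use the $K$-theory of Phillips \cite{Ph1}. It agrees with the usual one on Banach algebras, and it has a Milnor $\varprojlim^1$ exact sequence for countable inverse limits along maps with dense range.

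Let $L_k(X)$ be the completion of $\cB(X)$ for the algebra norm
$$\|F\|_k=\iint\omega(n_sa_t)^k\,\|F(s,t)\|_\infty\,ds\,dt .$$
This is the crossed product of $C(X)$ by the unconditional completion $L^1(G,\omega^k)$, in the sense of Lafforgue. For a group acting properly and isometrically on $\Hy_2$, his assembly map is bijective for every unconditional completion and every $C^*$-algebra of coefficients \cite[Th\'eor\`eme 0.0.2]{La}. Its composition with the map to the $K$-theory of the $C^*$-crossed product is the Baum--Connes map, which is bijective for amenable groups \cite{HK}. Hence
\begin{equation}\label{eq-Laf}
K_*(L_k(X))\stackrel{\cong}{\longrightarrow}K_*(C(X)\rtimes G)\qquad\text{for all }k .
\end{equation}
From this we deduce the isomorphism that was missing in \cite{OP}. For one-parameter crossed products, results of this type go back to \cite{Bo} and \cite{PS}.

\begin{proposition}\label{prop-K}
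The algebra $\cB(X)$ is the inverse limit of Banach algebra completions $B_k(X)\subset C(X)\rtimes G$, natural in $X$, and the inclusions induce isomorphisms
$$K_*(\cB(X))\cong K_*(B_k(X))\cong K_*(C(X)\rtimes G).$$
\end{proposition}

\begin{proof}
Let $P$ and $R$ be the generators of $u_{n_s}$ and $u_{a_t}$. They are multipliers of $\cB(X)$, acting by
\begin{align*}
PF&=\delta_0F-\partial_sF,& FP&=-2^t\partial_sF,\\
RF&=\delta_1F-\partial_tF-(\ln2)\,\partial_s(sF),& FR&=-\partial_tF .
\end{align*}
Conversely, $\partial_s,\partial_t,\delta_0,\delta_1$ are combinations of these four operators and the identity, with coefficients polynomial in $s$ and $2^{\pm t}$. By the Sobolev inequality on $\R^2$, the topology of $\cB(X)$ is therefore defined by the norms
$$|F|_k=\sum_{\xi,\xi'}\|\xi F\xi'\|_k ,$$
where $\xi$ and $\xi'$ run over the words in $P$ and $R$ of length at most $k$, including the empty word. These norms satisfy
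\begin{equation}\label{eq-norms}
|FF'|_k\leq|F|_k|F'|_k\quad\text{and}\quad|FEF'|_k\leq|F|_k\|E\|_k|F'|_k .
\end{equation}

Let $B_k(X)$ be the completion for $|\cdot|_k$. The four operators above are restrictions of generators of strongly continuous groups on $L_k(X)$, and such generators are closed. So $B_k(X)$ embeds in $L_k(X)$ as a dense subalgebra. By \eqref{eq-norms} we have $B_kL_kB_k\subset B_k$. The identity
$$(1+F)^{-1}=1-F+F(1+F)^{-1}F$$
shows that $B_k(X)$ is spectrally invariant in $L_k(X)$, and likewise for matrices. The two algebras thus have the same $K$-theory, and \eqref{eq-Laf} gives the second isomorphism. It follows that the maps $B_{k+1}(X)\to B_k(X)$ are isomorphisms in $K$-theory. They have dense range, so the Milnor sequence gives the first isomorphism.
\end{proof}

\subsection{The range of the $3$-cyclic cocycle}

By (E1), the cocycle $\phi_\eta$ extends to $B_k(X)$ for $k$ large. We extend it to matrices by means of the trace. For an invertible matrix $v$ congruent to $1$ modulo $B_k(X)$, Connes' pairing \cite{Co2} is
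$$\langle\phi_\eta,[v]\rangle=\kappa^{-1}\phi_\eta(v^{-1}-1,v-1,v^{-1}-1,v-1).$$
The normalizing constant $\kappa\neq0$ is independent of $X$ and $\eta$, and is fixed in the proof of the next lemma. By Proposition \ref{prop-K}, we get a homomorphism on $K_1(\cB(X))\cong K_1(C(X)\rtimes G)$.

The asymptotic cycle \cite{Sc} of the flow $\beta^1$ is the homomorphism
$$\Sch_\eta:K^1(X)\to\R,\qquad\Sch_\eta[u]=\frac1{2\pi i}\int_X\Tr(u^{-1}\delta_1u)\,d\eta ,$$
where $u$ is a unitary matrix over $\cA(X)$. It depends only on $\det u$, so it factors through $\check H^1(X,\Z)$. For tempered flows, $\#$ is dual to the Thom--Connes isomorphism \cite{ENN}. The flow $\beta^1$ is not tempered, and we argue directly, starting with a degenerate case.

\begin{lemma}\label{lem-trivial}
Assume that the translations act trivially on $X$. There is a $*$-homomorphism $\theta:C(X)\to C(X)\rtimes G$ which maps $\cA(X)$ into $\cB(X)$, induces an isomorphism in $K$-theory, and satisfies
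$$\langle\phi_\eta,[1+\theta(u-1)]\rangle=\Sch_\eta[u]$$
for every unitary matrix $u$ over $\cA(X)$.
\end{lemma}

\begin{proof}
The Fourier transform in $s$ identifies $\cA(X)\rtimes_{\beta^0}\R$ with the algebra of $\cA(X)$-valued Schwartz functions of a variable $\zeta$, under the pointwise product. By (E2), $\#_{\beta^0}\tau_\eta$ is a non-zero numerical multiple of
$$\iint f_0\,(\delta_1f_1\,\partial_\zeta f_2-\partial_\zeta f_1\,\delta_1f_2)\,d\eta\,d\zeta .$$
Restrict to the invariant subalgebra of functions with compact support in $\{\zeta>0\}$, and put $\zeta=2^{-y}$. Up to sign, the cocycle has the same expression in the variable $y$, and the dilation $a_t$ sends $f$ to $y\mapsto\beta^1_t(f(y-t))$. So (E2) applies a second time. It describes $\phi_\eta$ on the subalgebra of $\cB(X)$ formed by the compactly supported smooth functions $F(y,t)$, in terms of $\delta_1$, $\partial_y$ and multiplication by $t$.

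The map sending $F$ to the kernel $(y,y')\mapsto\beta^1_{-y}(F(y,y-y'))$ identifies this subalgebra with $C_c^\infty(\R^2,\cA(X))$, under composition of kernels. The dual trace becomes $\eta\otimes\Tr$. Let $\partial$ and $M$ be differentiation and multiplication by $y$ on $L^2(\R)$, and put
$$D_1=\delta_1,\qquad D_2=[\partial,\,\cdot\,],\qquad D_3=[M,\,\cdot\,].$$
The three derivations become $D_1$, $D_1+D_2$ and $D_3$. By antisymmetry we obtain, for a numerical constant $c\neq0$,
$$\phi_\eta(F_0,\dots,F_3)=c\sum_{\varsigma}\operatorname{sgn}(\varsigma)\,(\eta\otimes\Tr)\big(F_0\,D_{\varsigma(1)}F_1\,D_{\varsigma(2)}F_2\,D_{\varsigma(3)}F_3\big).$$

Let $p$ be the projection onto a unit vector of $L^2(\R)$ belonging to $C_c^\infty(\R)$, and put $\theta(f)=f\otimes p$. (Such projections also appear in \cite[Section 8]{OP}.) With $\mathcal K$ the compact operators on $L^2(\R)$, this is the composition
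$$C(X)\to C(X)\otimes\mathcal K\cong C_0(X\times\R_+^*)\rtimes\R\hookrightarrow C_0(X\times\R)\rtimes\R\cong C(X)\rtimes G .$$
The inclusion $C_0(X\times\R^*_+)\subset C_0(X\times\R)$ is a homotopy equivalence. By naturality of the Thom--Connes isomorphism, $\theta_*$ is an isomorphism.

We have $p(D_2p)p=p(D_3p)p=0$ and, since $p$ has rank one,
$$p\,[D_2p,D_3p]\,p=-p[\partial,M]p+[p\partial p,pMp]=-p .$$
It follows that, for matrices $f_i$ over $\cA(X)$,
$$\phi_\eta(\theta f_0,\dots,\theta f_3)=-c\int_X\Tr\big(f_0\,(\delta_1f_1)\,f_2f_3+f_0f_1f_2\,(\delta_1f_3)\big)\,d\eta .$$
Take $f_0=f_2=u^{-1}-1$ and $f_1=f_3=u-1$. We have
$$(u^{-1}-1)^2(u-1)=u-3+3u^{-1}-u^{-2},$$
and $\int\Tr(u^j\delta_1u)\,d\eta=0$ for $j\neq-1$, by invariance of $\eta$. The value of the cocycle is therefore $-6c\int\Tr(u^{-1}\delta_1u)\,d\eta$, and we put $\kappa=-12\pi ic$.
\end{proof}

\begin{theorem}\label{thm-gap}
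For every compact metrizable $G$-space $X$, there is an isomorphism $\Phi:K^1(X)\to K_1(\cB(X))$ such that $\langle\phi_\eta,\Phi(x)\rangle=\Sch_\eta(x)$ for all $x\in K^1(X)$ and all invariant probabilities $\eta$. In particular,
$$\langle\phi_\eta,K_1(\cB(X))\rangle=\Sch_\eta\big(\check H^1(X,\Z)\big).$$
\end{theorem}

\begin{proof}
We slow the translations down until they act trivially. Let $G$ act on $\widetilde X=X\times[0,1]$ by
$$n_sa_t\cdot(x,\lambda)=(n_{\lambda s}a_tx,\lambda).$$
Let $X_0$ be the fibre at $0$, and $j_0:X_0\to\widetilde X$ the inclusion. For $\lambda>0$, the map
$$j_\lambda:X\to\widetilde X,\qquad j_\lambda(x)=(a_{\log_2\lambda}\,x,\lambda),$$
is equivariant. All the $j_\lambda$ are homotopy equivalences of spaces. By \eqref{eq-Thom} they induce isomorphisms $j_\lambda^*$ on the $K$-theory of the crossed products. For $\lambda>0$ they are equivariantly homotopic, so $j_\lambda^*=j_1^*$. With $\theta$ given by Lemma \ref{lem-trivial} for $X_0$, put
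$$\Phi=j_1^*\circ(j_0^*)^{-1}\circ\theta_* .$$

Since $\eta$ is invariant, $\eta_\lambda=(j_\lambda)_*\eta$ is the product of $\eta$ and the Dirac mass at $\lambda$. It depends weakly continuously on $\lambda\in[0,1]$. Let $x\in K^1(X)$, and represent $(j_0^*)^{-1}\theta_*(x)$ by an invertible matrix $v$ over the unitization of $B_k(\widetilde X)$, with $k$ large. By (E1), the function
$$\lambda\mapsto\langle\phi_{\eta_\lambda},[v]\rangle=\langle\phi_\eta,j_\lambda^*[v]\rangle$$
is continuous on $[0,1]$. It equals $\langle\phi_\eta,\Phi(x)\rangle$ for $\lambda>0$, and it equals $\Sch_\eta(x)$ at $\lambda=0$ by Lemma \ref{lem-trivial}.
\end{proof}

We can now answer the question which ends \cite{OP}.

\begin{corollary}\label{cor-gap}
For every sequence $w$ and every invariant probability $\eta$ on $X_w$,
$$\langle\phi_\eta,K_1(\cB(X_w))\rangle=\Z[\hat\eta],$$
where $\Z[\hat\eta]$ is the subgroup of $\R$ generated by the $\hat\eta$-measures of the compact-open subsets of $Z_w$. Every value is attained by a unitary of the unitization of $\cB(X_w)$.
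\end{corollary}

\begin{proof}
Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Every class in $K^1(\Sigma_w)$ is represented by a unitary
$$u_f[w',t]=\exp\big(-2\pi i\,f(w')\chi(t)\big),\qquad f\in C(Z_w,\Z),\quad 0\leq t\leq1,$$
and $\Sch_{\pi_*\eta}[u_f]=\int f\,d\hat\eta$. Since $\pi^*:K^1(\Sigma_w)\to K^1(X_w)$ is onto, the range of $\Sch_\eta$ is $\Z[\hat\eta]$. Theorem \ref{thm-gap} gives the equality. By Lemma \ref{lem-trivial} for $\Sigma_w$ and by (E1), the value $\int f\,d\hat\eta$ is attained by the pull-back to $X_w$ of the unitary $1+\theta(u_f-1)$.
\end{proof}

The last assertion shows that the answer is the same if $K_1(\cB(X_w))$ is defined by finite invertible matrices, either algebraically or up to homotopy. For the Sturmian tilings of Example \ref{ex-sturm} the range is $\Z+\alpha\Z$. So the cocycle distinguishes tilings whose $C^*$-algebras are isomorphic.

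\end{document}
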